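\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bbox}{\hfill$\blacksquare$}

\title{On the existence of non-liftable weak Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kawakami--Tanaka, smooth Fano threefolds in positive characteristic lift to the Witt vectors. By Minagawa and Sano, complex weak Fano manifolds have unobstructed deformations. We show that neither theorem extends to weak Fano threefolds in positive characteristic. For $p=2,3,5$ we construct smooth weak Fano threefolds with no lift modulo $p^2$. Those with $p=2$ have no lift to characteristic zero, and those with $p=3,5$ have obstructed deformations over the ground field.
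\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $W=W(k)$ its ring of Witt vectors. A smooth projective variety $X$ is \emph{Fano} if $-K_X$ is ample, and \emph{weak Fano} if $-K_X$ is nef and big. Weak Fano threefolds arise as crepant resolutions of singular Fano threefolds and as the middle terms of Sarkisov links. To transfer their classification from characteristic zero, one would like to know that they lift, and that their deformations are as well behaved as over $\mathbb C$.

The following is known.
\begin{itemize}
\item Over $\mathbb C$, deformations of weak Fano manifolds are unobstructed. This is due to Minagawa \cite{Min01} in dimension three and to Sano \cite{San14} in general.
\item A weak Fano surface is a smooth rational surface. Hence it is unobstructed and lifts to $W$.
\item Kawakami--Tanaka \cite[Theorems A and B]{KT} proved that every smooth Fano threefold lifts to $W$ and satisfies Akizuki--Nakano vanishing, so that it is unobstructed. (The examples asserted in the earlier preprint \cite{Kar17} are incompatible with this theorem. We do not use them.)
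\item Non-liftable Calabi--Yau threefolds were found by Hirokado \cite{Hir99}, Schr\"oer \cite{Sch04}, Cynk--van Straten \cite{CvS09} and Burek--Chmiel--Cynk--Oczko \cite{BCCO26}. Achinger--Zdanowicz \cite{AZ17} obtained non-liftable rational threefolds by blowing up the $\F_p$-points and $\F_p$-lines of $\P^3$. For these, $-K_X$ is not nef.
\item In higher dimension even Fano varieties can be pathological. See Totaro's counterexamples to Kodaira vanishing \cite{Tot19} and the irregular Fano fourfold of Waldron--Witaszek \cite{WW26}.
\end{itemize}

These results leave the question whether smooth weak Fano threefolds lift and are unobstructed. We know of no earlier answer. Our main theorem answers both parts in the negative, in the smallest possible dimension.

\begin{thm}\label{main}
For each line of TABLE \ref{table} there is a smooth weak Fano threefold $X$ over $k$ with the listed invariants. It is defined over $\F_p$, the system $|-K_X|$ is base point free, and the following hold.
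\begin{enumerate}
\item $X$ has no lift to $W_2=W/p^2W$.
\item Let $p=2$. If $X$ lifts to a Noetherian local ring $A$, then $2=0$ in $A$. In particular, $X$ has no lift to characteristic zero, ramified or not.
\item Let $p=3$ or $5$. Then $X$ has a projective lift to $W[\sqrt{-3}]$ or $W[\sqrt5]$ respectively, and the deformations of $X$ over $k$ are obstructed.
\end{enumerate}
\end{thm}

\begin{table}[h]
\caption{The examples}\label{table}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Name & $p$ & $(-K_X)^3$ & Description & Contracts & Proof\\
\hline\hline
(S-2) & 2 & 6 & $Z_{2,3}\subset\P^5$ & 35 curves & \S\ref{ss:S2}\\ \hline
(S-3) & 3 & 4 & $Z_4\subset\P^4$ & 45 curves & \S\ref{ss:S3}\\ \hline
(S-5) & 5 & 2 & $Z_6\subset\P(1^4,3)$ & 65 curves & \S\ref{ss:S5}\\ \hline\hline
(D-2-i) & 2 & 4 & (S-2), one curve & a divisor & \S\ref{ss:D}\\ \hline
(D-2-ii) & 2 & 2 & (S-2), two curves & a divisor & \S\ref{ss:D}\\ \hline
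(D-3) & 3 & 2 & (S-3), one curve & a divisor & \S\ref{ss:D}\\ \hline
\end{tabular}
\end{table}

\begin{center}\textbf{Notation for TABLE \ref{table}.}\end{center}
\begin{itemize}
\item In Case (S), $X$ is a projective small resolution of a nodal Fano threefold $Z$. The subscripts are the degrees of the equations of $Z$.
\item In Case (D), $X$ is the blow-up of the indicated example along one or two of its exceptional curves.
\item The fifth column refers to the morphism from $X$ to its anticanonical model. In Case (S) it lists the whole exceptional locus.
\end{itemize}

We do not know whether such examples exist for $p\geq7$. Nor do we know whether, for odd $p$, some weak Fano threefold has no lift to characteristic zero at all.

Let us outline the proof. Each $Z$ is built from a quadratic form over $\F_p$, and its nodes are $\F_p$-points. As a complete intersection, $Z$ lifts to $W$. A lift of $X$, however, imposes a condition at every node. This principle comes from Cynk--van Straten \cite{CvS09}; see also Liedtke--Satriano \cite{LS14}.

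In Case (S-2), the threefold $Z$ is the member with $p=2$ of the family of complete intersections of type $(2,p+1)$ by which Ekedahl \cite{Eke03} describes Hirokado's construction. Their non-liftability theorems concern the Calabi--Yau member, with $p=3$. We show that a lift of $X$ carries along the nodes and planes of $Z$, with their incidences. This produces a copy of $\P^2(\F_2)$ in a projective plane over the base ring, which forces $2=0$. Finite planes are used as an obstruction in the same way in \cite{AZ17}.

In Cases (S-3) and (S-5), lifting the equation of $Z$ modulo $p^2$ gives one affine linear condition for each node. A computation of this kind appears in \cite{BCCO26}. Here we add the conditions together. The unknown lift then cancels by the Chevalley--Warning argument, and what remains is an explicit nonzero constant. On the other hand, we show that $Z$ is the reduction, at a ramified prime, of the Burkhardt quartic or of the double solid branched along Barth's sextic. This gives the ramified lift, and the two facts together force an obstruction over $k$. Ramification also causes the obstruction for the Calabi--Yau threefold in \cite[\S5.2]{CvS09}.

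\begin{NaC}\leavevmode
\begin{itemize}
\item Let $A$ be a Noetherian local ring whose residue field $K$ contains $k$. A \emph{lift} of a smooth projective $k$-variety $X$ to $A$ is a smooth proper $A$-scheme with closed fibre $X_K$.
\item The deformations of $X$ over $k$ are \emph{obstructed} if its deformation functor on Artinian local $k$-algebras is not smooth.
\item A \emph{node} is a hypersurface singularity whose equation has no linear term and whose quadratic term has a nondegenerate polar form.
\item For an $\F_p$-vector space $V$ and $x\in V\otimes k$, we write $x^{(p)}$ for the vector obtained by raising the coordinates of $x$, in any basis of $V$, to the $p$-th power.
\item Projective spaces parametrize lines.
\end{itemize}
\end{NaC}

\section{Preliminaries}

\subsection{Nodes and their resolutions}
We recall the standard local picture; compare \cite[\S4]{CvS09}.

\begin{lem}\label{lem:node}
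Let $z$ be a node of a threefold $Z$, let $P\subset Z$ be a smooth surface through $z$, and let $\psi\colon X\to Z$ be the blow-up of $P$. Over a neighbourhood of $z$ the following hold.
\begin{enumerate}
\item $X$ is smooth, $\psi$ is an isomorphism outside $z$, and $R\psi_*\mc O_X=\mc O_Z$. The fibre $C=\psi^{-1}(z)$ is a $\P^1$ with normal bundle $\mc O(-1)^{\oplus2}$.
\item The blow-up of $X$ along $C$ is the blow-up of $Z$ at $z$.
\item Let $P'\subset Z$ be any smooth surface through $z$, with strict transform $\wt P'$. Either $\wt P'\simeq P'$ meets $C$ transversally at one point, or $\wt P'$ is the blow-up of $P'$ at $z$, contains $C$, and satisfies $\wt P'\cdot C=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We complete at $z$. If $P=\{w_1=w_3=0\}$ in an ambient smooth fourfold, the equation of $Z$ has the form $w_1w_2=w_3w_4$. By nondegeneracy, $w_1,\dots,w_4$ are coordinates. The blow-ups of $(w_1,w_3)$ and $(w_1,w_4)$ are the two usual small resolutions. They are obtained from the blow-up of $z$ by contracting the two rulings of the exceptional quadric. This gives (1) and (2).

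For (3), choose such coordinates for $P'$ instead. Then $X$ is one of the two blow-ups above. In the first, on the chart $w_3=uw_1$, $w_2=uw_4$, we have $\wt P'=\{w_1=0\}\supset C$. Moreover $\mc O(-\wt P')$ is the tautological bundle of the blow-up, of degree $1$ on $C$. In the second, on the chart $w_1=uw_4$, $w_3=uw_2$, we have $\wt P'=\{u=0\}$ and $C=\{w_2=w_4=0\}$.
\end{proof}

\subsection{Lifts of sections, subvarieties and contractions}
We use three known facts.

\begin{lem}\label{lem:lift}
Let $A$ be an Artinian local ring with residue field $K$, and let $\mc X$ be a smooth proper $A$-scheme with closed fibre $X$.
\begin{enumerate}
\item \textup{(\cite[III, Theorem 12.11]{Har77})} Let $\mc L$ be a line bundle on $\mc X$ with $H^1(X,\mc L|_X)=0$. Then $H^0(\mc X,\mc L)$ is a free $A$-module and $H^0(\mc X,\mc L)\otimes_AK=H^0(X,\mc L|_X)$.
\item \textup{(\cite[Theorem 6.2]{Har10})} Let $Y\subset X$ be a smooth closed subvariety with $H^1(Y,N_{Y/X})=0$. Then $Y$ is the closed fibre of an $A$-flat closed subscheme of $\mc X$.
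\item \textup{(\cite[Theorem 3.1]{CvS09})} Let $\pi\colon X\to X'$ be a morphism with $\pi_*\mc O_X=\mc O_{X'}$ and $R^1\pi_*\mc O_X=0$. Then $(X',\pi_*\mc O_{\mc X})$ is a flat $A$-scheme with closed fibre $X'$. Its formation commutes with passing to quotients of $A$.
\end{enumerate}
\end{lem}

\subsection{Obstructions in equal characteristic}

\begin{lem}\label{lem:obs}
Let $X$ be a smooth projective variety with no lift to $W_2$. Suppose that $X$ lifts to an Artinian local $W$-algebra $A$ with residue field $k$ and $pA\neq0$. Then the deformations of $X$ over $k$ are obstructed.
\end{lem}

\begin{proof}
By \cite{Sch68}, the functor of lifts has a hull $R=W[[t_1,\dots,t_r]]/I$ with $r=h^1(X,T_X)$. The ring $R/pR$ is a hull of the deformation functor over $k$. If that functor is smooth, then $R/pR$ is a power series ring in $r$ variables, so $I\subset(p)$.

The map to $W_2$ given by $t_i\mapsto0$ does not kill $I$, since $X$ has no lift to $W_2$. Hence $I$ contains an element $pg$ with $g(0)$ a unit, and so $p\in I$. But the lift to $A$ is induced by a homomorphism $R\to A$. This contradicts $pA\neq0$.
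\end{proof}

\section{Constructions}

\subsection{Three nodal Fano threefolds}\label{ss:Z}
Let $V=\F_p^n$, with standard basis $e_1,\dots,e_n$ and the following quadratic form:
\[
\begin{array}{lll}
p=2: & n=6, & q=x_1x_4+x_2x_5+x_3x_6,\\
p=3: & n=5, & q=x_1^2+\dots+x_5^2,\\
p=5: & n=4, & q=x_1^2+x_2^2+x_3^2-2x_4^2.
\end{array}
\]
For $p=2$ put $b(x,x')=q(x+x')-q(x)-q(x')$. For odd $p$ let $b$ be the symmetric bilinear form with $b(x,x)=q(x)$. In each case $b$ is nondegenerate. Set
\[
h(x)=b(x,x^{(p)}),
\]
a form of degree $p+1$. For odd $p$ we write $q=\sum a_ix_i^2$ and put
\[
m=\frac{p+1}2,\qquad f=h-q^m=\sum a_ix_i^{p+1}-\Bigl(\sum a_ix_i^2\Bigr)^m .
\]
We define a threefold $Z$ and a finite set $N\subset V$ by
\[
\begin{array}{lll}
p=2: & Z=\{q=h=0\}\subset\P^5, & N=\{v\neq0\mid q(v)=0\},\\
p=3: & Z=\{f=0\}\subset\P^4, & N=\{v\mid q(v)=1\},\\
p=5: & Z=\{y^2=f\}\subset\P(1^4,3), & N=\{v\mid q(v)=1\}.
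\end{array}
\]
For $v\in N$ let $[v]$ be the corresponding point, with $y=0$ if $p=5$.

\begin{prop}\label{prop:Z}
The singular points of $Z$ are the points $[v]$ with $v\in N$, and they are nodes. Each of them lies on a surface $P\simeq\P^2$ in $Z$ which is defined over $\F_p$.
\end{prop}

\begin{proof}
\emph{Step 1: the nodes for $p=2$.} The differentials of $q$ and $h$ at $x$ are $b(x,\cdot)$ and $b(x^{(2)},\cdot)$. They are dependent exactly when $[x]$ is an $\F_2$-point. Every $v\in N$ satisfies $h(v)=b(v,v)=0$, so the singular points are as stated.

By Witt's theorem, $O(V,q)$ is transitive on $N$, and it preserves $h$. So it suffices to examine $v=e_1$. On the chart $x_1=1$, the equation $q=0$ reads $x_4=x_2x_5+x_3x_6$. Then
\[
h=\sum_{i=1}^3\bigl(x_i^2x_{i+3}+x_ix_{i+3}^2\bigr)=x_2x_5+x_3x_6+(\text{terms of order}\geq3),
\]
which is a node.

\emph{Step 2: the nodes for odd $p$.} Since $2m=1$ in $k$, we have
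\[
\partial f/\partial x_i=a_i\bigl(x_i^p-q^{(p-1)/2}x_i\bigr).
\]
By Euler's formula, $df=0$ implies $f=0$. Thus $[x]$ is a singular point of $\{f=0\}$ exactly when $x^{(p)}=q(x)^{(p-1)/2}x$. This says that $[x]$ is an $\F_p$-point, represented by a vector of $V$ on which $q$ takes a nonzero square value. After scaling, that vector lies in $N$, and it is unique up to sign.

The Hessian of $f$ at $v\in N$ is the form
\[
(u,u')\longmapsto-b(u,u')+b(v,u)\,b(v,u').
\]
It is nondegenerate on $v^\perp$. So $[v]$ is a node of $\{f=0\}$, and hence of $Z$.

\emph{Step 3: the planes.} Let $p=2$. Then $v$ lies in a three-dimensional totally singular subspace $U\subset V$. The space $U\otimes k$ is stable under $x\mapsto x^{(2)}$, so both $q$ and $h$ vanish on it.

Let $p=3$. The form $q-w^2$ on $V\oplus\F_3$ is hyperbolic, because a sum of four squares is hyperbolic over $\F_3$. Choose a three-dimensional totally isotropic subspace $U$ containing $(v,1)$. On $U\otimes k$ we have $q=w^2$ and $h=w^4$, so $f=0$. The projection $U\to V$ is injective, and its image gives a plane in $Z$ through $[v]$.

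Let $p=5$. The ternary space $v^\perp$ contains an isotropic vector $u\neq0$. Put $T=u^\perp\ni v$. The discriminant of $q$ is a non-square, so $T/\F_5u$ is anisotropic. In suitable $\F_5$-coordinates on $T$ we therefore have $q=s^2+at^2$ and $h=s^6+at^6$, with $a=\pm2$. Using $a^2=-1$, we find
\[
f|_T=2a\,t^2\Bigl(s^2+\frac a2t^2\Bigr)^2 .
\]
As $2a=\pm1$ is a square in $\F_5$, this is the square of a cubic form $c$ over $\F_5$. The surface $\{x\in T\otimes k,\ y=c(x)\}$ has the required properties.
\end{proof}

Thus $Z$ is a normal complete intersection with $\omega_Z=\mc O_Z(-1)$. This is a globally generated line bundle after dualizing, of degree $6,4,2$ for $p=2,3,5$.

Blow up, one after another, the strict transforms of the planes of Proposition \ref{prop:Z}. Each step is an isomorphism over the smooth locus, where a surface is Cartier. By Lemma \ref{lem:node}, it resolves the remaining nodes on that plane. We obtain a projective small resolution
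\[
\psi\colon X\longrightarrow Z
\]
defined over $\F_p$. Write $C_v=\psi^{-1}([v])$ and $H=-K_X=\psi^*\mc O_Z(1)$. Then $H$ is big and base point free, so $X$ is a weak Fano threefold with anticanonical model $Z$. Since $R\psi_*\mc O_X=\mc O_Z$, the ring $\bigoplus_{j\geq0}H^0(X,jH)$ is the coordinate ring of $Z$, and
\begin{equation}\label{eq:van}
H^1(X,jH)=H^2(X,jH)=0\qquad\text{for all }j\in\Z .
\end{equation}
These three varieties $X$ are our examples in Case (S).

\subsection{Case (S-2)}\label{ss:S2}
Here $N$ has $35$ elements. We prove Theorem \ref{main} (2), which contains (1).

By Krull's intersection theorem we may assume that $A$ is Artinian. Let $K$ be its residue field and $\mc X$ a lift of $X$ to $A$. We extend scalars to $K$ without changing notation, and put $\mc H=\omega_{\mc X/A}^{-1}$. By \eqref{eq:van} and Lemma \ref{lem:lift} (1), the module
\[
M=H^0(\mc X,\mc H)^\vee
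\]
is free of rank $6$, with $M\otimes_AK=V\otimes K$. Also $\mc H$ is globally generated. Call $U\subset V$ a \emph{generator} if it is totally singular of dimension three.

\begin{lem}\label{lem:inc}
There are direct summands $L_v\subset M$ lifting $Kv$ for $v\in N$, and $M_U\subset M$ lifting $U\otimes K$ for each generator $U$, such that $L_v\subset M_U$ whenever $v\in U$.
\end{lem}

\begin{proof}
The normal bundle of $C_v$ is $\mc O(-1)^{\oplus2}$. By Lemma \ref{lem:lift} (2), $C_v$ lifts to a subscheme $\mc C_v\subset\mc X$.

Let $P_U\subset X$ be the strict transform of the plane $\P(U\otimes K)$. By Lemma \ref{lem:node} (3), it is the blow-up of this plane at a finite set of distinct points. Its normal bundle is $K_{P_U}+H$ by adjunction. By Serre duality,
\[
h^1(P_U,K_{P_U}+H)=h^1(P_U,-H)=h^1(\P^2,\mc O(-1))=0 .
\]
So $P_U$ lifts to a relative effective Cartier divisor $\mc P_U\subset\mc X$.

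The restrictions of $H$ to $C_v$ and $P_U$ have vanishing $H^1$. Hence $H^0(\mc C_v,\mc H)$ and $H^0(\mc P_U,\mc H)$ are free, of ranks $1$ and $3$. By Nakayama's lemma they are quotients of $H^0(\mc X,\mc H)$. Let $L_v$ and $M_U$ be their duals.

Suppose that $v\in U$. We claim that $\mc C_v\cap\mc P_U$ has an $A$-point. There are two cases, by Lemma \ref{lem:node} (3).
\begin{itemize}
\item If $C_v$ meets $P_U$ transversally, then $\mc C_v\cap\mc P_U$ is a relative divisor of degree one on $\mc C_v$. So it is an $A$-point.
\item Otherwise $P_U\cdot C_v=-1$. Then $H^0(\mc C_v,\mc O(\mc P_U))=0$, by induction on the length of $A$. Therefore $\mc C_v\subset\mc P_U$. The smooth $A$-scheme $\mc C_v$ has an $A$-point, as $C_v\simeq\P^1_K$.
\end{itemize}
Evaluation at this point is a surjection $H^0(\mc X,\mc H)\to A$ which factors through both quotients. As an element of $M$, it generates $L_v$ and lies in $M_U$.
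\end{proof}

Fix the generator $U=\langle e_1,e_2,e_3\rangle$.

\begin{lem}\label{lem:col}
If $v_1,v_2\in U$ are distinct and nonzero, then $L_{v_1+v_2}\subset L_{v_1}\oplus L_{v_2}$.
\end{lem}

\begin{proof}
Let $T=\langle v_1,v_2\rangle$. Since $T^\perp/T$ is a hyperbolic plane, there is a second generator $U'$ with $U\cap U'=T$. The direct summand $M_T=L_{v_1}\oplus L_{v_2}$ lies in both $M_U$ and $M_{U'}$.

In the free module $M/M_T$, the images of $M_U$ and $M_{U'}$ are summands of rank one with linearly independent reductions. So they meet in zero, and $M_U\cap M_{U'}=M_T$. By Lemma \ref{lem:inc}, this intersection contains $L_{v_1+v_2}$.
\end{proof}

Choose a basis $u_1,u_2,u_3$ of $M_U$ with $L_{e_i}=Au_i$. A generator of $L_{e_1+e_2+e_3}$ has unit coefficients in this basis. After rescaling the $u_i$, we may take it to be $u_1+u_2+u_3$. For $\{i,j,l\}=\{1,2,3\}$, Lemma \ref{lem:col} gives
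\[
L_{e_i+e_j}\subset\langle u_i,u_j\rangle\cap\langle u_l,\,u_1+u_2+u_3\rangle=A(u_i+u_j).
\]
Equality holds, because $L_{e_i+e_j}$ is a summand of rank one. Finally, $e_1+e_3=(e_1+e_2)+(e_2+e_3)$ in $V$. So
\[
u_1+u_3=\alpha(u_1+u_2)+\beta(u_2+u_3)
\]
for some $\alpha,\beta\in A$. Comparing coefficients gives $\alpha=\beta=1$ and $\alpha+\beta=0$. Thus $2=0$ in $A$. \bbox

\subsection{Two criteria in odd characteristic}
In this subsection $p=3$ or $5$. Regard the coefficients $a_i$ as the integers displayed in \S\ref{ss:Z}, and put
\[
Q=\sum a_ix_i^2,\qquad F=\sum a_ix_i^{p+1}-Q^m\ \in\ \Z[x_1,\dots,x_n].
\]
Let $\tau(v)\in\Z_p^n$ be the coordinatewise Teichm\"uller lift of $v\in V$. As $\tau(v)_i^{p+1}=\tau(v)_i^2$, we have $F(\tau(v))=Q(\tau(v))-Q(\tau(v))^m$. Define
\[
\Sigma=\sum_{v\in N}F(\tau(v))=\sum_{v\in N}\Bigl(Q(\tau(v))-Q(\tau(v))^m\Bigr).
\]

\begin{lem}\label{lem:CW}
Every form $g$ of degree $p+1$ on $V\otimes k$ satisfies $\sum_{v\in N}g(v)=0$.
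\end{lem}

\begin{proof}
The sum equals $\sum_{v\in V}\bigl(1-(q(v)-1)^{p-1}\bigr)g(v)$. The summand is a polynomial of degree at most $3p-1$. This is less than $n(p-1)$, since $8<10$ and $14<16$. So each of its monomials has some exponent less than $p-1$, and therefore sums to zero over $\F_p^n$.
\end{proof}

\begin{prop}\label{prop:W2}
If $X$ lifts to $W_2$, then $\Sigma\equiv0\pmod{p^2}$.
\end{prop}

\begin{proof}
Let $\mc X$ be a lift, and put $\mc H=\omega_{\mc X/W_2}^{-1}$. By \eqref{eq:van} and Lemma \ref{lem:lift} (1), the graded ring
\[
\mc R=\bigoplus_{j\geq0}H^0(\mc X,\mc H^{\otimes j})
\]
is flat over $W_2$, and it reduces to the coordinate ring of $Z$. Lift the generators $x_i$, and $y$ if $p=5$, to homogeneous elements of $\mc R$. They generate $\mc R$. By flatness, the equation of $Z$ lifts to a relation among them. This relation has the form
\[
F(x)+p\,g(x)=0\quad(p=3),\qquad\quad F(x)+p\,g(x,y)=y^2\quad(p=5),
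\]
where $g$ is a weighted form of degree $p+1$ over $k$. For $p=5$ we abbreviate $g(x,0)$ to $g(x)$.

Let $v\in N$ and choose $\xi\in C_v(k)$. Trivialize $H$ at $\xi$ so that $x(\xi)=v$. For $p=5$ we then have $y(\xi)=0$. As $\mc X$ is smooth, $\xi$ lifts to a $W_2$-point, and the trivialization lifts with it. Evaluation there is a homomorphism $\mc R\to W_2$. It sends $x$ to a lift $\wt v$ of $v$, and it sends $y$ into $pW_2$. The relation becomes
\[
F(\wt v)+p\,g(v)=0\quad\text{in }W_2 .
\]
All partial derivatives of $f$ vanish at $v$. So $F(\wt v)\in W_2$ does not depend on the lift $\wt v$, and it equals $F(\tau(v))$. Summing over $N$ and applying Lemma \ref{lem:CW} gives $\Sigma=0$ in $W_2$.
\end{proof}

Let $\wh Z$ be the blow-up of $Z$ at all its nodes. By Lemma \ref{lem:node} (2), it is the blow-up of $X$ along all the curves $C_v$.

\begin{prop}\label{prop:ram}
Let $O$ be a complete discrete valuation ring with residue field $k$, and let $\wt f$ be a form over $O$ lifting $f$. Suppose that the geometric generic fibre of $\{\wt f=0\}$ has at least $|N|/2$ singular points. Let $X'$ be the blow-up of $X$ along any set of curves $C_v$, possibly empty. Then $X'$ has a projective lift to $O$.
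\end{prop}

\begin{proof}
Let $z$ be one of the $|N|/2$ nodes of $\{f=0\}$, and let $G$ be the dehomogenization of $\wt f$ on an affine chart around $z$. The Hessian of $G$ is invertible at $z$, so the scheme $\{dG=0\}$ is \'etale over $O$ there. By Hensel's lemma it has a section $\sigma_z$ through $z$. This is its only geometric generic point specializing to $z$.

Every singular point of the geometric generic fibre specializes to some node $z$, and hence equals $\sigma_z$. By the hypothesis, every $z$ occurs. So $G(\sigma_z)=0$ for all $z$. In coordinates centred at $\sigma_z$, the polynomial $G$ therefore starts with a quadratic form that is nondegenerate over $O$.

Let $\mc Z$ be $\{\wt f=0\}$ if $p=3$, and $\{y^2=\wt f\}$ if $p=5$. Blow up the ambient space along the sections $\sigma_z$, taking $y=0$ if $p=5$. Both $\mc Z$ and its closed fibre have multiplicity two along the centres. Hence the strict transform of $\mc Z$ is flat over $O$, with closed fibre $\wh Z$.

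Apply Lemma \ref{lem:lift} (3) to $\wh Z\to X'$ over each Artinian quotient of $O$. This gives a formal lift of $X'$. By \eqref{eq:van} we have $H^2(X',\mc O_{X'})=H^2(X,\mc O_X)=0$, so an ample line bundle lifts as well. The formal lift is then algebraizable and projective by \cite[Th\'eor\`eme 5.4.5]{EGA}.
\end{proof}

\subsection{Case (S-3)}\label{ss:S3}
Here $Q(\tau(v))$ is the number of nonzero coordinates of $v$. Thus $N$ consists of $10$ vectors with $Q=1$ and $80$ vectors with $Q=4$. So $Z$ has $45$ nodes, and
\[
\Sigma=80\,(4-16)=-960\equiv3\pmod9 .
\]
By Proposition \ref{prop:W2}, $X$ has no lift to $W_2$.

Let $O=W[\omega]=W[\sqrt{-3}]$, where $\omega^2+\omega+1=0$. This is a discrete valuation ring, and $\omega$ reduces to $1$. With indices in $\Z/5$, put
\[
\wt f=\omega\sum_ix_i^2x_{i+1}^2+\omega^2\sum_ix_i^2x_{i+2}^2 .
\]
Its reduction is $\sum_{i<j}x_i^2x_j^2$, which equals $f$ in characteristic $3$. We have
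\[
\partial\wt f/\partial x_i=2x_i\bigl(\omega(x_{i-1}^2+x_{i+1}^2)+\omega^2(x_{i-2}^2+x_{i+2}^2)\bigr).
\]
All five derivatives vanish at the coordinate points. Using $1+\omega+\omega^2=0$, one sees that they also vanish at the eight points
\[
(0:\pm1:\pm\omega:\pm\omega:\pm1)
\]
and at their cyclic shifts. This gives $45$ singular points of the generic fibre. (It is a classical form of the Burkhardt quartic; see \cite{Bak46,JSV90}.)

By Proposition \ref{prop:ram}, $X$ has a projective lift to $O$. Lemma \ref{lem:obs}, with $A=O/9O$, shows that its deformations over $k$ are obstructed. \bbox

\subsection{Case (S-5)}\label{ss:S5}
The squares of the Teichm\"uller representatives of $\F_5$ are $0,1,1,-1,-1$. So $Q(\tau(v))$ is an integer between $-5$ and $5$. The number of $v\in V$ for which it equals $j$ is the coefficient of $t^j$ in
\[
(1+2t+2t^{-1})^3\,(1+2t^2+2t^{-2}).
\]
The first factor is
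\[
25+30(t+t^{-1})+12(t^2+t^{-2})+8(t^3+t^{-3}).
\]
Hence $N$ consists of $30+60+16=106$ vectors with $Q=1$ and $24$ vectors with $Q=-4$. So $Z$ has $65$ nodes, and
\[
\Sigma=24\,(-4+64)=1440\equiv15\pmod{25}.
\]
By Proposition \ref{prop:W2}, $X$ has no lift to $W_2$.

Let $O=W[\varphi]=W[\sqrt5]$, where $\varphi^2=\varphi+1$. This is a discrete valuation ring, and $\varphi$ reduces to $3$. Put $s=x_1^2+x_2^2+x_3^2$. Barth \cite{Bar96} proved that, in characteristic zero, the sextic surface defined by
\[
B=4(\varphi^2x_1^2-x_2^2)(\varphi^2x_2^2-x_3^2)(\varphi^2x_3^2-x_1^2)-(1+2\varphi)(s-x_4^2)^2x_4^2
\]
has $65$ nodes. In $k$ we have $\varphi^2=-1$ and $1+2\varphi=2$. We also have the identity
\[
3(x_1^2+x_2^2)(x_2^2+x_3^2)(x_3^2+x_1^2)=s^3-x_1^6-x_2^6-x_3^6 .
\]
Therefore the reduction of $B/2$ is
\begin{align*}
s^3-x_1^6-x_2^6-x_3^6-(s-x_4^2)^2x_4^2
&=(s-2x_4^2)^3-(x_1^6+x_2^6+x_3^6-2x_4^6)\\
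&=-f .
\end{align*}
Proposition \ref{prop:ram} applies to $\wt f=-B/2$, so $X$ has a projective lift to $O$. Lemma \ref{lem:obs}, with $A=O/25O$, shows that its deformations over $k$ are obstructed. \bbox

\subsection{Case (D)}\label{ss:D}
Let $X$ be the example (S-2) or (S-3). Take $S=\{e_1\}$ in Cases (D-2-i) and (D-3), and $S=\{e_1,e_4\}$ in Case (D-2-ii). Let $\pi\colon X'\to X$ be the blow-up along the curves $C_v$ with $v\in S$. Denote its exceptional divisors by $E_v$. Then
\[
-K_{X'}=\pi^*H-\sum_{v\in S}E_v .
\]

The linear span of the points $[v]$ with $v\in S$ meets $Z$, as a scheme, in just these reduced points. For $S=\{e_1,e_4\}$ this holds because $q$ restricts to $x_1x_4$ on that line. By Lemma \ref{lem:node} (2), the hyperplanes through these points generate $-K_{X'}$. Since $H\cdot C_v=0$ and $E_v^3=2$, we get
\[
(-K_{X'})^3=H^3-2|S|,
\]
which is $4,2,2$ in the three cases. So $X'$ is a weak Fano threefold, defined over $\F_p$.

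By Proposition \ref{prop:Z}, the node $[e_1]$ lies on a plane in $Z$. The projection from the chosen nodes maps this plane to a line or a point. Hence the anticanonical morphism of $X'$ contracts a divisor.

By Lemma \ref{lem:lift} (3), a lift of $X'$ to an Artinian local ring gives a lift of $X$ to the same ring. So $X'$ inherits parts (1) and (2) of Theorem \ref{main} from $X$. In Case (D-3), Proposition \ref{prop:ram} gives a projective lift of $X'$ to $W[\sqrt{-3}]$, and Lemma \ref{lem:obs} gives the rest of (3). This completes the proof of Theorem \ref{main}. \bbox

\end{document}
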